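\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\one}{\vec{1}}
\newcommand{\UA}[2]{U_A(#1 \mid #2)}

\title{Succinct Ambiguous Contracts at a Fixed Payment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-ambiguous contract presents a max-min agent with $k$ payment functions. D\"utting, Feldman, and Rashti proved that an optimal such contract can be assembled from optimal classic contracts for the parts of a partition of the actions, each raised by a base payment. We give a short proof of this separability theorem. The proof fixes the expected payment first, after which the $k$ payment functions can be chosen independently and nothing has to be balanced or compared. It shows that separability holds at every achievable payment, the optimal one included. Fixing the agent's utility first also gives a short proof that $k$ payment functions secure a $1/\lceil (n-1)/k\rceil$ fraction of the principal's unrestricted optimum, where $n$ is the number of actions. This improves the known guarantee of $1/(n-k)$ and is tight.
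\end{abstract}

\section{Introduction}

Contract theory asks how a principal should pay for work that she cannot observe \citep{Holmstrom79,GrossmanHart83}; see \citet{DFT26} for an introduction from the computational side. In the classic model she announces one payment function, which maps outcomes to transfers. The cheapest function that induces a given action is the solution of a linear program, and is called a \emph{min-pay contract}.

\citet{DFPS24} let the principal announce several payment functions to an agent who judges each action by the worst of them. Different functions can then deter different deviations. For the offer to be credible it must be \emph{consistent}: all functions must cost the principal the same under the recommended action.

\paragraph{Separability.}
\citet{DFR25} limit the number of payment functions to $k$. Their main theorem says that the resulting problem separates. There is an optimal contract in which the competing actions are divided into $k$ groups, and each payment function is a min-pay contract against one group, plus a constant. Their proof builds the $k$ functions first and reconciles their expected payments afterwards. It then establishes optimality twice, within a partition and across partitions. We show that the argument becomes much shorter when the common payment is chosen at the outset.

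\subsection{Our Results}

\paragraph{A Short Proof of Separability.}
Call a contract \emph{separable} if it has the form just described, and write $v(S)$ for the least expected payment with which a classic contract makes the target action $i$ at least as attractive as every action in $S$.

\vspace{0.1in}
\noindent{\bf Theorem} (Theorem~\ref{thm:main}).
Every expected payment at which a $k$-ambiguous contract implements action $i$ is also achieved by a separable one. If there is such a payment, then there is a least one, namely the minimum of $\max_\ell v(S^\ell)$ over the partitions $(S^1,\ldots,S^k)$ of the other actions. In particular, some optimal contract for $i$ is separable.
\vspace{0.1in}

The last sentence is Theorem~3.1 of \citet{DFR25}. Our proof writes the set of achievable payments as a finite union of closed rays and takes its left endpoint. The only outside fact it uses is that a feasible, bounded linear program attains its optimum. Their characterization of implementable actions and their theorem for monotone contracts come out of the same proof.

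\paragraph{The Exact Succinctness Gap.}
The succinctness gap is the worst-case fraction of her unrestricted optimum that the principal retains with $k$ payment functions. \citet{DFR25} place it between $1/(n-k)$ and $1/\lceil (n-1)/k\rceil$. A second fixed-level argument, independent of the first, shows that their upper bound is the right answer.

\vspace{0.1in}
\noindent{\bf Theorem} (Theorem~\ref{thm:gap}).
In an instance with $n$ actions, for every $1\le k\le n-1$, some $k$-ambiguous contract gives the principal at least a $1/\lceil (n-1)/k\rceil$ fraction of her optimal utility from unrestricted ambiguous contracts.
\vspace{0.1in}

For $n=101$ and $k=10$, for example, the guarantee rises from $1/91$ to $1/10$.

\subsection{Related Work}

\paragraph{Ambiguous Contracts.}
The model is due to \citet{DFPS24}, who adapted the ambiguous mechanisms of \citet{DKM17} to moral hazard. The closest work is \citet{DFR25}, which contains the only other proof of separability that we know. The two elementary facts behind our proof appear there as well: each deviation is deterred by a single payment function, and adding a constant does not change incentives. Our contribution is to apply them at a fixed payment, which removes the intermediate constructions (see Remark~\ref{rem:comparison}). Building payment functions around one prescribed expected payment has a precedent in the proof of Proposition~2 of \citet{DFPS24}, for functions that pay on a single outcome.

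\paragraph{Partitions and Thresholds in Optimization.}
That $k$ prepared solutions induce a partition of the scenarios they serve is a standard observation in finite adaptability \citep{BC10}; Proposition~1 of \citet{LVSL26} is a recent example. Treating a min-max problem by testing a fixed threshold is classical in bottleneck optimization \citep{EF70}.

\paragraph{Linear Contracts.}
\citet{DRT19} showed that a linear contract extracts a $1/n$ fraction of the welfare, and \citet{DFPS24} obtained the fraction $1/(n-1)$ in the present model. This gives the case $k=1$ of Theorem~\ref{thm:gap}. Like the proof of the $1/(n-k)$ bound in \citet{DFR25}, our proof combines one linear contract with $k-1$ functions taken from an unrestricted contract. We differ in choosing these functions by welfare rather than by cost. The final rescaling step is taken from Lemma~1 of \citet{DFPS24}.

\section{Model and Preliminaries}\label{sec:model}

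We follow the notation of \citet{DFR25}. An instance has $n$ actions and $m$ outcomes. Action $a\in[n]$ costs the agent $c_a\ge0$ and leads to outcome $j\in[m]$ with probability $p_{aj}$. Outcome $j$ is worth $r_j$ to the principal. The expected reward of $a$ is $R_a=\sum_j p_{aj}r_j$, and its welfare is $W_a=R_a-c_a$. In Section~\ref{sec:gap} we make the standard assumptions that $r\ge 0$ and $c_1=R_1=0$. Section~\ref{sec:main} needs neither.

\subsection{Classic Contracts}

A \emph{payment function} is a vector $t\in\mathbb{R}^m_+$. Under $t$, action $a$ has expected payment $T_a(t)=\sum_j p_{aj}t_j$ and gives the agent utility $\UA{a}{t}=T_a(t)-c_a$.

Fix a target action $i$. For $S\subseteq[n]\setminus\{i\}$, let
\[
F(S)=\{t\in\mathbb{R}^m_+ : \UA{a}{t}\le\UA{i}{t}\text{ for all }a\in S\},
\qquad
v(S)=\min_{t\in F(S)}T_i(t),
\]
with $v(S)=\infty$ if $F(S)$ is empty. This is the min-pay linear program for action $i$ in the subinstance with actions $\{i\}\cup S$. Its objective is non-negative, so the minimum is attained whenever $F(S)\neq\emptyset$.

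\begin{definition}[Shifted min-pay contract]
A \emph{min-pay contract for $S$} is a function $s\in F(S)$ with $T_i(s)=v(S)$. A \emph{shifted min-pay contract for $S$} is a function $s+\beta\cdot\one$, where $s$ is a min-pay contract for $S$ and $\beta\ge0$.
\end{definition}

\subsection{Ambiguous Contracts}

A \emph{$k$-ambiguous contract} $\langle\tau,i\rangle$ consists of a multiset $\tau=\{t^1,\ldots,t^k\}$ of payment functions and a recommended action $i$. The contract is \emph{unrestricted} if $k$ may be arbitrary. The agent values action $a$ at $\UA{a}{\tau}=\min_\ell\UA{a}{t^\ell}$.

\begin{definition}[Incentive compatibility]
The contract $\langle\tau,i\rangle$ is \emph{incentive compatible} (IC), and \emph{implements $i$ at payment $\theta$}, if
\begin{enumerate}[label=(\roman*),noitemsep]
\item $T_i(t^\ell)=\theta$ for all $\ell\in[k]$ (consistency), and
\item $\UA{a}{\tau}\le\UA{i}{\tau}$ for all $a\ne i$ (best response).
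\end{enumerate}
\end{definition}

The principal then earns $R_i-\theta$, so an IC $k$-ambiguous contract is \emph{optimal for $i$} when its payment is as small as possible.

Let $\mathcal{P}$ be the finite set of partitions $(S^1,\ldots,S^k)$ of $[n]\setminus\{i\}$. As in \citet{DFR25}, parts may be empty; see Remark~\ref{rem:empty}.

\begin{definition}[Separable contract]
The contract $\langle\tau,i\rangle$ is \emph{separable} if there is a partition $(S^1,\ldots,S^k)\in\mathcal{P}$ such that each $t^\ell$ is a shifted min-pay contract for $S^\ell$.
\end{definition}

\section{Optimal Contracts from a Fixed Payment}\label{sec:main}

This section proves the separability theorem and records what else the proof gives.

\subsection{Separability at Every Payment}

\begin{theorem}[Separability]\label{thm:main}
Fix $k\ge1$ and an action $i$, and let $\Theta$ be the set of payments at which IC $k$-ambiguous contracts implement $i$. Every $\theta\in\Theta$ is the payment of a separable IC $k$-ambiguous contract for $i$. If $\Theta\neq\emptyset$, then $\Theta$ has the least element
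\[
\theta^\star=\min_{(S^1,\ldots,S^k)\in\mathcal{P}}\ \max_{\ell\in[k]}\ v(S^\ell).
\]
In particular, if $i$ is implementable by a $k$-ambiguous contract, then some optimal IC $k$-ambiguous contract for $i$ is separable.
\end{theorem}

\paragraph{Proof Outline.}
At a fixed payment, incentive compatibility splits into $k$ independent conditions, one per payment function. Each condition can be met on a closed ray of payments, and the shifted min-pay contracts sweep out this ray.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\in\mathbb{R}$.

\medskip\noindent
{\bf Step 1.} \emph{Payment functions $t^1,\ldots,t^k$ with $T_i(t^1)=\dots=T_i(t^k)=\theta$ implement $i$ if and only if some partition in $\mathcal{P}$ has $t^\ell\in F(S^\ell)$ for all $\ell$.}

The collection $\tau$ of these functions is consistent, and $\UA{i}{\tau}=\UA{i}{t^\ell}$ for every $\ell$. So $\UA{a}{\tau}\le\UA{i}{\tau}$ holds exactly when $\UA{a}{t^\ell}\le\UA{i}{t^\ell}$ for some $\ell$. A partition as in the claim is a choice of one such $\ell$ for each $a\neq i$.

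\medskip\noindent
{\bf Step 2.} \emph{The set $F(S)$ contains a function $t$ with $T_i(t)=\theta$ if and only if $\theta\ge v(S)$, and then $t$ can be taken to be a shifted min-pay contract for $S$.}

Necessity is the definition of $v(S)$. If $\theta\ge v(S)$, let $s$ be a min-pay contract for $S$ and put $t=s+(\theta-v(S))\cdot\one$. This raises the expected payment of every action by the same non-negative amount, so $t\in F(S)$ and $T_i(t)=\theta$.

\medskip\noindent
Together, the two steps show that
\begin{equation}\label{eq:rays}
\Theta=\bigcup_{(S^1,\ldots,S^k)\in\mathcal{P}}\{\theta\in\mathbb{R}:\ \theta\ge v(S^\ell)\text{ for all }\ell\in[k]\},
\end{equation}
and that every point of this set is achieved by a separable contract. The union is finite, and each of its non-empty terms is a closed ray starting at $\max_\ell v(S^\ell)$. Hence $\Theta$ is either empty or equal to $[\theta^\star,\infty)$.
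\end{proof}

\begin{remark}[Comparison with the original proof]\label{rem:comparison}
The proof in \citet{DFR25} analyzes three algorithms in three lemmas. Their Lemma~3.1 repairs an inconsistent collection of payment functions and verifies that the result is IC. Their Lemma~3.2 proves optimality relative to a partition, by locating the most expensive part and comparing it with the corresponding function of an arbitrary competitor. Their Lemma~3.3 makes a second comparison across partitions. The last two also treat infeasibility as a separate case.

In the proof above, no inconsistent collection is ever formed, so there is nothing to repair. No two ambiguous contracts are compared, so optimality relative to a partition is not needed, and an infeasible part merely contributes an empty term to~\eqref{eq:rays}. The proof also explains why the theorem holds. Consistency is the only link between the $k$ functions once the partition is given, and fixing $\theta$ removes that link.
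\end{remark}

\begin{remark}[Empty parts]\label{rem:empty}
The function $v$ is monotone under inclusion. So moving an action from a part with at least two actions into an empty part does not increase $\max_\ell v(S^\ell)$. For $k\le n-1$, the optimal separable contract can therefore be chosen with all parts non-empty. For $k\ge n-1\ge1$, the partition into singletons is optimal and $\theta^\star=\max_{a\ne i}v(\{a\})$.
\end{remark}

\subsection{Implementability and Monotone Contracts}

Asking when the set in~\eqref{eq:rays} is non-empty gives Proposition~3.1 of \citet{DFR25}.

\begin{corollary}[Implementability]\label{cor:impl}
Some $k$-ambiguous contract implements $i$ if and only if there is a partition in $\mathcal{P}$ such that, for each part $S$, some classic contract implements $i$ in the subinstance with actions $\{i\}\cup S$.
\end{corollary}

A payment function is \emph{monotone} if $r_j\ge r_{j'}$ implies $t_j\ge t_{j'}$. The characterizations in their appendix on monotone contracts need no new argument.

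\begin{corollary}[Monotone contracts]
Theorem~\ref{thm:main} and Corollary~\ref{cor:impl} remain true when all payment functions, including those in $F(S)$, are required to be monotone.
\end{corollary}

\begin{proof}
Monotonicity is a finite system of weak linear inequalities, so $v(S)$ is still attained when finite. It is preserved by adding a constant, so Step~2 still holds. The rest of the proof is unchanged.
\end{proof}

\section{The Succinctness Gap from a Fixed Agent Utility}\label{sec:gap}

We now assume that $r\ge0$ and $c_1=R_1=0$. The \emph{succinctness gap} $\rho_k(n)$ is the infimum of the ratio between the principal's optimal utilities from $k$-ambiguous and from unrestricted contracts. The infimum ranges over instances with $n$ actions in which the latter utility is positive.

\paragraph{The Lower Bound.}
The following theorem implies the $1/(n-k)$ guarantee in Theorem~4.1 of \citet{DFR25}, because $k(n-k)-(n-1)=(k-1)(n-1-k)\ge0$.

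\begin{theorem}[Lower bound]\label{thm:gap}
Let $1\le k\le n-1$ and $d=\lceil(n-1)/k\rceil$. If an unrestricted IC contract $\langle\tau^\star,i^\star\rangle$ gives the principal utility $U>0$, then some IC $k$-ambiguous contract gives her at least $U/d$.
\end{theorem}

The idea is to fix the agent's utility at a level $x$ just above which few actions have their welfare. Each of these few actions is deterred by its own payment function. One linear contract deals with the rest.

\begin{proof}
Let $u=U/d$ and $x_0=\UA{i^\star}{\tau^\star}$. Then $x_0\ge\UA{1}{\tau^\star}\ge0$ and $W_{i^\star}=x_0+du$.

\medskip\noindent
{\bf Step 1.} \emph{Choosing the level.}
The $d$ open intervals $(x_0+hu,\,x_0+(h+1)u)$, for $0\le h<d$, are disjoint and contain neither $W_1=0$ nor $W_{i^\star}>0$. There are only $n-2<dk$ other actions. So one of the intervals, say $(x,x+u)$, contains the welfare of at most $k-1$ actions. Let $B$ be the set of these actions.

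For each $b\in B$, some function in $\tau^\star$ gives $b$ utility at most $x_0$. Add the constant $x-x_0\ge0$ to it and call the result $t^b$. By consistency of $\tau^\star$,
\begin{equation}\label{eq:tb}
\UA{b}{t^b}\le x=\UA{i^\star}{t^b}.
\end{equation}

\medskip\noindent
{\bf Step 2.} \emph{Choosing the action.}
Let
\[
H=\{a\in[n]:\ W_a\ge x+u\ \text{ and }\ \UA{a}{t^b}\ge x\text{ for all }b\in B\}.
\]
By~\eqref{eq:tb}, $i^\star\in H$. Every $a\in H$ has $R_a>c_a+x\ge0$. Let $i$ minimize $(c_a+x)/R_a$ over $a\in H$, and let $\alpha\in[0,1)$ be the minimum. Put $\tau=\{\alpha r\}\cup\{t^b:b\in B\}$, which has at most $k$ members. Each of them gives $i$ utility at least $x$. On the other hand, every action $a$ has $\UA{a}{\tau}\le x$:
\begin{itemize}[noitemsep]
\item If $W_a\le x$, then $\UA{a}{\alpha r}=\alpha R_a-c_a\le W_a\le x$.
\item If $x<W_a<x+u$, then $a\in B$ and~\eqref{eq:tb} applies.
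\item If $W_a\ge x+u$ and $a\notin H$, then $\UA{a}{t^b}<x$ for some $b\in B$.
\item If $a\in H$, then $\alpha R_a-c_a\le x$ by the choice of $\alpha$.
\end{itemize}

\medskip\noindent
{\bf Step 3.} \emph{Consistency.}
Every $t\in\tau$ has $T_i(t)\ge c_i+x\ge 0$. Multiply each $t$ by a factor in $[0,1]$ so that $T_i(t)=c_i+x$, and repeat functions until there are $k$. Scaling down does not increase the utility of any action, and $i$ now has utility exactly $x$. The contract is therefore IC, and the principal earns $W_i-x\ge u$.
\end{proof}

\paragraph{Tightness.}
The matching negative result is Theorem~4.2 of \citet{DFR25}: for $n\ge3$ and $1\le k\le n-2$, one has $\rho_k(n)\le1/(\lfloor(n-2)/k\rfloor+1)$. Since $\lfloor(n-2)/k\rfloor+1=\lceil(n-1)/k\rceil$, and $\rho_{n-1}(n)\le1$ trivially, the gap is determined.

\begin{corollary}[Exact gap]
For all $1\le k\le n-1$, we have $\rho_k(n)=1/\lceil(n-1)/k\rceil$.
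\end{corollary}

\begin{remark}[Approximation and monotonicity]
By Remark~\ref{rem:empty}, an optimal unrestricted contract can be found by solving $n(n-1)$ linear programs. The proof of Theorem~\ref{thm:gap} then computes a $1/\lceil(n-1)/k\rceil$-approximation to the optimal $k$-ambiguous contract in polynomial time. This is a constant factor when $k=\Omega(n)$. Moreover, $\alpha r$ is monotone, and shifting and scaling preserve monotonicity. So if $\tau^\star$ is monotone, then so is the contract we construct.
\end{remark}

\section{Conclusion and Future Work}

Fixing the expected payment reduces the separability theorem to two one-paragraph observations. Fixing the agent's utility gives the exact worst-case cost of using only $k$ payment functions.

Two questions remain. First, \citet{DFR25} rule out approximation factors better than $3/4$ on instances with $n=3k+2$ actions unless $\mathsf{P}=\mathsf{NP}$, while Theorem~\ref{thm:gap} achieves $1/4$ on them. We do not know the best factor. Second, the instances behind their upper bound on the gap rely on non-monotone payments, so the exact gap for monotone contracts is not settled by our results.

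\end{document}
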